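\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cds}{\Theta^{\oplus}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[Projective resolutions and a torus]
{Growth of projective resolutions and an action on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meir extended the Alperin--Evens Theorem to modules over a group ring $kG$,
with no restriction on the ring $k$ or on the group $G$. We give a short
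self-contained proof of his theorem. Serre's theorem on products of
Bocksteins is not used, and neither is any other result on the cohomology
of groups. The induction step comes from the ordinary homology of a torus
and from one covering map of degree $p$.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that $k$ is a field of characteristic $p>0$ and that $M$ is a finite
dimensional representation over $k$ of a finite group $G$. The
\emph{complexity} $c_G(M)$ is the least integer $c\geq 0$ for which the
$i$-th term of the minimal projective resolution of $M$ can be generated by
$O(i^{c-1})$ elements. Alperin and Evens \cite{AE} showed that it can be read
off from very special subgroups.

\begin{theorem}[Alperin--Evens]\label{AEthm}
We have $c_G(M)=\max_E c_E(M)$, with $E$ running through the elementary
abelian $p$-subgroups of $G$.
\end{theorem}

For a general ring $k$ and a general group $G$, minimal resolutions need not
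exist, and growth need not be polynomial. Meir \cite{Meir} therefore
introduced the class $\cds_{kG}(f)$ of direct summands of modules having some
projective resolution of growth $O(f)$; the definitions are recalled in
Section \ref{prelim}. His main theorem
\cite[Proposition 5.3 and Corollary 5.5]{Meir}, in its stronger form, reads
as follows.

\begin{theorem}[Meir]\label{main}
Let $k$ be any ring, $G$ any group, $H$ a normal subgroup of finite index,
$f$ a proper complexity function and $M$ a $kG$-module. Let $\mathcal E$
consist of $H$ and of the subgroups $H\leq E\leq G$ such that $E/H$ is an
elementary abelian $p$-group for a prime $p$ not invertible in $k$. If
$M\in\cds_{kE}(f)$ for all $E\in\mathcal E$, then $M\in\cds_{kG}(f)$.
\end{theorem}

The difficulty lies in the case where $Q=G/H$ is a $p$-group which is not
elementary abelian. There are two established ways to descend from such a
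group to its proper subgroups.

The first rests on Serre's theorem \cite{Serre} that a product of Bocksteins
of nonzero classes in $H^1(Q,\Z/p)$ vanishes, which is usually proved with
Steenrod operations or with the Evens norm \cite{OS}. Meir combines Serre's
theorem with a complex of Wall. Carlson \cite{Carlson} and Rouquier
\cite{Rouquier} deduce from Serre's theorem that the trivial module can be
built from induced modules by taking cones and direct summands. Their method
would shorten Meir's argument, but would leave its main input in place.

The second way goes back to Quillen \cite{Quillen}. One lets $Q$ act on a
space obtained from a unitary representation, such as a flag manifold. One
then needs an equivariant cell structure on this space, and a computation of
its equivariant cohomology by Chern classes or a spectral sequence. For
geometric arguments of this general kind see \cite{Symonds}, which treats
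Theorem \ref{AEthm}, and also \cite{PY} and \cite{MNN}.

Our proof needs the inputs of neither approach. We let $Q$ act on a cubical
torus $X$, permuting the coordinates transitively. All the homology of $X$,
except at the bottom and at the top, is then induced from proper subgroups.
Dividing by a central element of order $p$ in the Frattini subgroup gives a
space $Y$ in which no cell is invariant under $Q$. The map $X\to Y$ has
degree $p$, and multiplication by $p$ factors through an induced module. This
disposes of the top homology, and the bottom homology $\Z$ splits off.

The use of cones and summands follows Carlson and Rouquier, and the reduction
to $p$-groups is the usual transfer argument, as in \cite{Meir}. The space
$X$ is obtained from a circle by multiplicative induction, the classical
construction behind the Evens norm and behind Serre's theorem on virtual
cohomological dimension (see \cite[VIII.3]{Brown}). What is new, to my
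knowledge, is the use of the covering $X\to Y$.

Section \ref{prelim} contains the definitions and three formal lemmas. In
Section \ref{torus} we construct the torus. In Section \ref{pgroup} we tensor
its chains with $M$ to get the induction step, and in Section
\ref{consequences} we deduce Theorems \ref{main} and \ref{AEthm}.

\section{Preliminaries}\label{prelim}

Rings have a unit and need not be commutative. Tensor products are over $\Z$.
If $V$ is a $\Z G$-module and $M$ is a $kG$-module, then $V\otimes M$ is a
$kG$-module, with $G$ acting diagonally and $k$ acting on $M$. The
\emph{rank} of a module is its least number of generators.

\begin{definition}[\cite{Meir}]
A \emph{proper complexity function} is a function $f:\mathbb N\to\R_{>0}$ for
which $f(i+1)/f(i)$ lies between two positive constants. The class
$\Theta_{kG}(f)$ consists of the $kG$-modules having a resolution $P$ by
finitely generated projective modules with $\rank P_i=O(f(i))$. The class
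$\cds_{kG}(f)$ consists of their direct summands.
\end{definition}

We fix such an $f$ and extend the definition to complexes. We work in the
derived category $D(kG)$, with homological grading, and use only its basic
properties \cite[Chapter 10]{Weibel}. A module is regarded as a complex in
degree zero.

\begin{definition}\label{smalldef}
Let $\cP$ be the class of objects of $D(kG)$ isomorphic to a complex $P$ of
finitely generated projective modules with $P_i=0$ for $i\ll0$ and
$\rank P_i=O(f(i))$ as $i\to\infty$. A complex is \emph{small} if it is a
direct summand in $D(kG)$ of an object of $\cP$.
\end{definition}

\begin{lemma}\label{closure}
Both $\cP$ and the class of small complexes are closed under finite direct
sums, shifts and cones. A retract of a small complex is small. A bounded
complex is small if all its terms are small, or if all its homology modules
are small.
\end{lemma}

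\begin{proof}
Sums are clear, and so are shifts, since $f(i\pm1)=O(f(i))$. A morphism
$P\to P'$ between complexes as in Definition \ref{smalldef} is represented by
a chain map. Its cone has terms $P'_i\oplus P_{i-1}$, and so lies in $\cP$.
Now let $u:U\to V$ be a morphism, where $U\oplus U'$ and $V\oplus V'$ lie in
$\cP$. Then $\Cone(u)$ is a summand of the cone of
$u\oplus0:U\oplus U'\to V\oplus V'$, and hence is small. In a triangulated
category retracts are direct summands. The last statement follows by
truncation and induction, on the number of nonzero terms or on the number of
nonzero homology modules.
\end{proof}

Nothing has changed as far as modules are concerned. The proof uses the
standard device of passing to $M\oplus M[1]$ (compare \cite{Thomason}).

\begin{lemma}\label{modules}
A $kG$-module $M$ is small if and only if $M\in\cds_{kG}(f)$.
\end{lemma}

\begin{proof}
Modules in $\cds_{kG}(f)$ are clearly small. For the converse, note first
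that if a complex $P$ as in Definition \ref{smalldef} has no homology in
negative degrees, then we may take $P_i=0$ for $i<0$. Indeed, if its lowest
term is $P_j$ with $j<0$, then $P_{j+1}\to P_j$ is a split surjection, so we
can delete $P_j$, replace $P_{j+1}$ by the kernel, and repeat. In particular,
a module which lies in $\cP$ lies in $\Theta_{kG}(f)$.

Suppose that $M\oplus U\in\cP$. The cone of the endomorphism $0_M\oplus1_U$
is $M\oplus M[1]$, which therefore lies in $\cP$. By the first paragraph, its
zeroth homology $M$ is finitely generated. Choose an exact sequence
$0\to N\to F\to M\to0$ with $F$ finitely generated and free. The cone of the
composite $F\to M\to M\oplus M[1]$ is $(N\oplus M)[1]$. Thus the module
$M\oplus N$ lies in $\cP$, and hence in $\Theta_{kG}(f)$.
\end{proof}

Call a $\Z G$-module \emph{monomial} if it has a finite $\Z$-basis which $G$
permutes up to sign. Its \emph{stabilizers} are the subgroups
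$\{g\in G: gv=\pm v\}$, for $v$ in this basis. Call it \emph{properly
monomial} if all the stabilizers are proper subgroups. The zero module is
allowed.

\begin{lemma}\label{monomial}
Let $V$ be a monomial $\Z G$-module and $M$ a $kG$-module. If
$M\in\cds_{kL}(f)$ for every stabilizer $L$ of $V$, then $V\otimes M$ is
small.
\end{lemma}

\begin{proof}
Splitting the basis into orbits up to sign expresses $V\otimes M$ as a finite
sum of modules $\Ind_L^G(\Z v\otimes M)$, where $L$ is the stabilizer of $v$.
The functor $\Ind_L^G(\Z v\otimes-)$ is exact and sends $kL$ to a copy of
$kG$. So it preserves projective resolutions and direct summands, and does
not increase ranks. It therefore sends $\cds_{kL}(f)$ into $\cds_{kG}(f)$.
\end{proof}

\section{The torus construction}\label{torus}

The following statement takes the place of Serre's theorem.

\begin{theorem}\label{construction}
Let $Q$ be a finite $p$-group, and suppose that $Q$ is not elementary
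abelian. There are chain maps
\[ A\xrightarrow{\ \phi\ }B\xrightarrow{\ \varepsilon\ }\Z \]
between bounded complexes of $\Z$-free $\Z Q$-modules such that:
\begin{enumerate}
\item every term of $B$ is properly monomial;
\item $H_i(A)$ is properly monomial for $i\neq0$, and $\varepsilon\phi$
induces an isomorphism $H_0(A)\to\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Frattini subgroup of $Q$ is normal, and it is nontrivial because $Q$ is
not elementary abelian. It therefore meets the center nontrivially. So there
is a central element $z$ of order $p$ which belongs to every maximal subgroup
of $Q$. Let $g_1,\dots,g_n$ be coset representatives for $\langle z\rangle$
in $Q$.

Divide the circle $T=\R/p\Z$ into $p$ edges, with vertices at the integers.
Put
\[ X=\{x:Q\to T \mid x(gz)=x(g)+1\text{ for all }g\in Q\}, \]
and let $h\in Q$ act by $(hx)(g)=x(gh)$. The coordinates $x_j=x(g_j)$
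identify $X$ with the torus $T^n$, to which we give the product cell
structure. If $g_jh=g_lz^a$, then $(hx)_j=x_l+a$. Thus $Q$ acts by permuting
the coordinates transitively and rotating them by integers, and so it
permutes the cells. The element $z$ adds $1$ to every coordinate, so
$\langle z\rangle$ permutes the cells freely. Let
\[ \pi:X\to Y=X/\langle z\rangle \]
be the quotient map. The cells of $Y$ are the $\langle z\rangle$-orbits of
cells of $X$, and $\pi$ induces a $Q$-map $C_*(X)\to C_*(Y)$ of cellular
chain complexes. We make three observations.

\smallskip
(a) \emph{Each $C_i(Y)$ is properly monomial.} The oriented $i$-cells give a
basis permuted up to sign. Suppose that $Q$ preserved the
$\langle z\rangle$-orbit of a cell $\sigma$ of $X$. This orbit has $p$
elements, so the stabilizer of $\sigma$ would be a subgroup of index $p$ not
containing $z$. This contradicts the choice of $z$.

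\smallskip
(b) \emph{For $0<i<n$, the module $H_i(X)$ is properly monomial.} Rotations
are homotopic to the identity, so $Q$ acts on $H_i(X)=\Lambda^i(\Z^n)$
through its permutation of the coordinates. The standard basis of
$\Lambda^i(\Z^n)$ is indexed by the $i$-element subsets of $\{1,\dots,n\}$,
and is permuted up to sign. By transitivity, no such subset is invariant.

\smallskip
(c) \emph{The map $\pi$ has degree $p$.} Give the $n$-cells of $X$ the
product orientation. This is preserved by $z$, so it orients the $n$-cells of
$Y$. Let $\omega$ be the sum of the $n$-cells of $X$, and $\eta$ the sum of
the $n$-cells of $Y$. Then
\begin{equation}\label{degree}
\pi(\omega)=p\eta.
\end{equation}
The group of $n$-cycles of $X$ is $\Z\omega$, so each $h\in Q$ multiplies
$\omega$ by a sign. As $C_*(Y)$ is torsion free, \eqref{degree} shows that
$\eta$ is a cycle and that $h$ multiplies $\eta$ by the same sign.

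\smallskip
We now kill $\omega$ with one new generator, and $\eta$ with $p$ new
generators. Choose a subgroup $L$ of index $p$ in $Q$. Let $A$ and $B$ be the
complexes $C_*(X)$ and $C_*(Y)$, each extended by one term:
\begin{align*}
A_{n+1}&=\Z\omega, & d(\omega)&=\omega\in C_n(X),\\
B_{n+1}&=\Z[Q/L]\otimes\Z\eta, & d(gL\otimes\eta)&=\eta\in C_n(Y).
\end{align*}
Let $\phi$ be $\pi$ in degrees at most $n$, and in degree $n+1$ put
\[ \phi(\omega)=\sum_{gL\in Q/L}gL\otimes\eta. \]
By (c), $\phi$ is a $Q$-equivariant chain map. Let $\varepsilon$ be the
augmentation, which sends each vertex of $Y$ to $1$.

Since $B_{n+1}$ is monomial with stabilizer $L$, part (1) follows from (a).
We have $H_n(A)=H_{n+1}(A)=0$, and $H_i(A)=H_i(X)$ for $i<n$. So part (2)
follows from (b) and the connectedness of $X$.
\end{proof}

\begin{remark}
If $Q$ is cyclic of order $4$, then $X=(\R/2\Z)^2$ consists of four squares,
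and a generator acts by $(x_1,x_2)\mapsto(x_2,x_1+1)$. It interchanges the two
standard generators of $H_1(X)$. The quotient $Y$ has two vertices, four
edges and two squares, and the generator interchanges these in pairs.
\end{remark}

\section{The case of a $p$-group quotient}\label{pgroup}

We can now carry out the induction step.

\begin{proposition}\label{step}
Let $H$ be a normal subgroup of $G$ such that $Q=G/H$ is a finite $p$-group
and is not elementary abelian. Let $M$ be a $kG$-module such that
$M\in\cds_{kL}(f)$ for every proper subgroup $L$ of $G$ containing $H$. Then
$M\in\cds_{kG}(f)$.
\end{proposition}

\begin{proof}
Regard $\Z Q$-modules as $\Z G$-modules. By Lemma \ref{monomial},
$V\otimes M$ is small for every properly monomial $\Z Q$-module $V$. Take
$A$, $B$, $\phi$ and $\varepsilon$ from Theorem \ref{construction}, and define
a complex $K$ by the exact sequence
\begin{equation}\label{ses}
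0\to K\to A\xrightarrow{\ \varepsilon\phi\ }\Z\to0.
\end{equation}
Then $H_0(K)=0$ and $H_i(K)=H_i(A)$ for $i\neq0$, so all homology modules of
$K$ are properly monomial. As the terms and the homology of $K$ are free over
$\Z$, the natural map $H_i(K)\otimes M\to H_i(K\otimes M)$ is an isomorphism.

Thus $K\otimes M$ has small homology modules, while $B\otimes M$ has small
terms. By Lemma \ref{closure} both complexes are small, and hence so is
$W\otimes M$, where $W=\Cone(\phi|_K:K\to B)$.

Consider the chain maps
\[ \Cone(K\hookrightarrow A)\longrightarrow W\longrightarrow\Z. \]
The first is the identity on $K$ and $\phi$ on $A$. The second is zero on $K$
and $\varepsilon$ on $B$; it is a chain map because $\varepsilon\phi$ vanishes
on $K$. The sequence \eqref{ses} splits over $\Z$ in each degree, so it stays
exact after tensoring with $M$. The composite
\[ \Cone(K\otimes M\hookrightarrow A\otimes M)\longrightarrow W\otimes M
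\longrightarrow M \]
is therefore the canonical quasi-isomorphism from the cone of an inclusion to
its cokernel. Hence $M$ is a retract of $W\otimes M$ in $D(kG)$. So $M$ is
small, and $M\in\cds_{kG}(f)$ by Lemma \ref{modules}.
\end{proof}

\section{Consequences of Proposition \ref{step}}\label{consequences}

Only the transfer argument remains.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|G:H|$. We may assume that $G\notin\mathcal E$, and in
particular that $G\neq H$. Let $L$ range over the proper subgroups of $G$
containing $H$. By induction, $M\in\cds_{kL}(f)$ for each of them. Write the
greatest common divisor of their indices as $e=\sum_L a_L|G:L|$, with
$a_L\in\Z$.

Suppose that $e$ is invertible in $k$. Consider the $kG$-maps
\[ M\longrightarrow\bigoplus_L\Z[G/L]\otimes M\longrightarrow M \]
given by $m\mapsto\sum_L a_L\sum_{gL\in G/L}gL\otimes m$ and by
$gL\otimes m\mapsto m$. Their composite is multiplication by $e$, so $M$ is a
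direct summand of the middle module. That module is small by Lemma
\ref{monomial}, and so $M\in\cds_{kG}(f)$ by Lemma \ref{modules}.

Otherwise some prime $p$ dividing $e$ is not invertible in $k$. Every proper
subgroup of $G/H$ has index divisible by $p$, so $G/H$ equals its Sylow
$p$-subgroup. It is not elementary abelian, since $G\notin\mathcal E$.
Proposition \ref{step} now gives $M\in\cds_{kG}(f)$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{modules} also identifies a complement. In Theorem
\ref{main} we have $M\oplus N\in\Theta_{kG}(f)$, where $N$ is the kernel of
any surjection onto $M$ from a finitely generated free $kG$-module.
\end{remark}

Finally, we return to finite groups.

\begin{proof}[Proof of Theorem \ref{AEthm}]
Restricting a resolution shows that $c_E(M)\leq c_G(M)$ for each $E$. Put
$c=\max_E c_E(M)$, and apply Theorem \ref{main} with $H=1$ and
$f(i)=(i+1)^{c-1}$. We get a projective resolution of some module $M\oplus N$
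with ranks $O(f(i))$. The minimal resolution of $M$ is a direct summand of
it, so $c_G(M)\leq c$.
\end{proof}

\end{document}
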